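\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the block partition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of B\'ar\'any and Grinberg says that every finite sequence of numbers from $[0,1]$ can be cut into $k$ blocks of consecutive elements whose sums differ by at most one. We prove it by a single exchange step: if $k$ such blocks cover only a proper initial part of the sequence, then some of the cuts can be moved one place to the right so that the sums still differ by at most one.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_1,\dots,a_n)$ be a sequence with every $a_j\in[0,1]$, let $k$ be a positive integer, and write $[k]=\{1,\dots,k\}$. Integers
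\begin{equation}\label{eq:cuts}
0=c_0\le c_1\le \dots\le c_k\le n,
\end{equation}
called {\sl cuts}, determine $k$ {\sl blocks} $B_i=(a_j: c_{i-1}<j\le c_i)$, some of which may be empty. We write $b_i$ for the sum of $B_i$ and call it the {\sl size} of $B_i$. The blocks cover an initial part of $A$, and they form a {\sl partition} of $A$ when $c_k=n$. The cuts are {\sl balanced} if $\max b_i\le \min b_i+1$. B\'ar\'any and Grinberg \cite{BG} proved that a balanced partition always exists.

For parts that need not consist of consecutive elements there is a folklore argument: start with $k$ empty parts and always add the next element to a smallest one. We follow the same plan with blocks. The difficulty is that a block takes the next element from its neighbour, which may then become too small. This is resolved by the following observation. Suppose the sizes are to be kept in an interval of length one. {\sl If a block would become too large by taking the next element, and too small by giving away its first element, then it can do both at once.}

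Several proofs of the theorem are known. The original one is a local search whose termination rests on three nested quantities: the largest size, the number of blocks of that size, and a weighted count of the elements. B\'ar\'any, Cs\'oka, K\'arolyi and T\'oth \cite{BCKT} describe the initial parts that can be covered by blocks with sizes in $[x,x+1]$, and find a suitable $x$ using one-sided continuity and the connectedness of $\R$. We share with them the idea of working with initial parts. The simplest earlier proof known to us is due to Suksompong \cite[Theorem 3]{S}, who adapts an argument of Aumann and Dombb \cite{AD}. He takes a partition whose smallest size $w$ is as large as possible, shrinks $B_1,\dots,B_{k-1}$ one after the other, and shrinks $B_k$ by moving a cut in the opposite direction. He then checks that $w$ is still the optimum once $B_k$ is removed, and applies induction on $k$. The theorem also follows from the results on fair division in \cite{Bilo}, \cite{MSVV} and \cite{OPS}.

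Our proof, given in Section 2, consists of one extremal choice and one move. It needs no tie-breaking, no optimal value $w$, no induction on $k$ and no continuity. (Accordingly it does not give the additional conclusion of \cite{S} that the smallest size can be taken to be $w$.) The last two sections are not needed for the proof. They show that the same move works when the elements arrive one by one, and for sizes that are not additive.

\section{Finite sequences}

Here is the main theorem of \cite{BG}.

\begin{theorem}\label{th:main}
For every positive integer $k$, every sequence $A=(a_1,\dots,a_n)$ of numbers from $[0,1]$ has a partition into $k$ blocks whose sizes satisfy $\max b_i\le \min b_i+1$.
\end{theorem}

{\bf Remark.} As noted in \cite{BG}, the constant $1$ cannot be lowered: take $n$ ones, where $n$ is not a multiple of $k$.

\bigskip
{\bf Proof.} The cuts $c_1=\dots=c_k=0$ are balanced. Choose balanced cuts with $c_1+\dots+c_k$ as large as possible, and suppose that $c_k<n$. Set $m=\min b_i$, so that all sizes lie in $[m,m+1]$, and let $x_i=a_{c_i+1}$ be the element following the $i$th cut.

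Let $p\in[k]$ be the last index with $b_p+x_p\le m+1$; it exists because a block of size $m$ qualifies. Let $q\in[k]$ be the first index after $p$ with $b_q-x_{q-1}\ge m$, and put $q=k+1$ if there is none. Increase each of $c_p,\dots,c_{q-1}$ by one. This preserves (\ref{eq:cuts}): we have $c_k<n$, and if $q\le k$, then $b_q>m+1-x_q\ge 0$, so $c_{q-1}<c_q$.

The new sizes of $B_p$ and (if $q\le k$) of $B_q$ are $b_p+x_p$ and $b_q-x_{q-1}$, which lie in $[m,m+1]$. For $p<i<q$ the choice of $p$ and $q$ gives $b_i+x_i>m+1$ and $b_i-x_{i-1}<m$, so the new size of $B_i$ satisfies
\begin{equation}\label{eq:both}
m<b_i+x_i-x_{i-1}<m+1.
\end{equation}
No other block has changed. Thus the new cuts are balanced and have a larger sum, a contradiction.\hfill$\Box$

\bigskip
The move in the proof can be made from any balanced cuts with $c_k<n$. We call it a {\sl shift}.

\medskip
{\bf Remark.} It may be necessary to move several cuts together. Let $A=(1/2,1,1,1)$, $k=3$ and $(c_1,c_2,c_3)=(1,2,3)$, so the sizes are $1/2,1,1$. Moving any single cut one place to the right destroys the balance. The shift has $p=1$ and $q=4$. It moves all three cuts and gives the sizes $3/2,1,1$.

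\begin{prop}\label{pr:steps}
Starting from $k$ empty blocks, at most $kn$ shifts lead to a balanced partition of $A$.
\end{prop}

For the {\bf proof}, note that $c_1+\dots+c_k$ starts at $0$, grows with every shift, and never exceeds $kn$.\hfill$\Box$

\medskip
A shift takes $O(k)$ additions and comparisons. The bound given in \cite{BG} for the original algorithm is $O(kn^3)$ steps.

Negative elements can be handled by merging, as in \cite{BG}.

\begin{corollary}
Theorem~\ref{th:main} remains true if we only assume that every $a_j\le 1$ and that $a_1+\dots+a_n\ge 0$.
\end{corollary}

{\bf Proof.} A negative element has a neighbour, since the total is non-negative. Replace the two by their sum, which is less than $1$. Repeating this we reach a sequence of numbers from $[0,1]$, and each of its block partitions gives a block partition of $A$ with the same sizes.\hfill$\Box$

\section{Infinite sequences}

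A shift never moves a cut to the left, and it looks only one element beyond the last cut. So a balanced partition into $k$ blocks can be maintained while the elements of an infinite sequence arrive, and each element changes its block at most $k-1$ times.

\begin{theorem}\label{th:online}
Let $a_1,a_2,\dots\in[0,1]$ and let $k$ be a positive integer. For $n=0,1,2,\dots$ there is a balanced partition $P_n$ of $(a_1,\dots,a_n)$ into $k$ blocks, depending only on $a_1,\dots,a_n$, such that for every $i\in[k]$ the $i$th cut of $P_n$ is non-decreasing in $n$.
\end{theorem}

{\bf Proof.} Let $P_0$ consist of $k$ empty blocks. The cuts of $P_{n-1}$ are balanced cuts of $(a_1,\dots,a_n)$ with $c_k=n-1$. Apply shifts to them until $c_k=n$. This happens after finitely many steps, because the sum of the cuts grows. Let $P_n$ be the result.\hfill$\Box$

\section{More general settings}

We return to a finite sequence $A$, whose elements may now be arbitrary objects. Let the size of the $i$th block be $b_i=s_i(B_i)$, where each of the functions $s_1,\dots,s_k$ satisfies
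\begin{enumerate}
\item[(i)] $s_i(\emptyset)=0$,
\item[(ii)] $0\le s_i(B')-s_i(B)\le 1$ whenever the block $B'$ is obtained from the block $B$ by adding one element at either end.
\end{enumerate}
The next result was proved in \cite{BG} for $s_1=\dots=s_k$. The extension to different size functions was observed in \cite{S}.

\begin{theorem}\label{th:gen}
Under conditions {\rm (i)} and {\rm (ii)}, $A$ has a partition into $k$ blocks with $\max s_i(B_i)\le \min s_i(B_i)+1$.
\end{theorem}

{\bf Proof.} Choose balanced cuts with the largest sum, suppose that $c_k<n$, and define $m$ and $x_i$ as before. Write $B+x$ and $B-x$ for the block $B$ with the element $x$ added or removed. Let $p$ be the last index with $s_p(B_p+x_p)\le m+1$; a block of size $m$ qualifies by (ii). For $p<i\le k$ condition (ii) gives $b_i>m\ge 0$, so $B_i$ is non-empty and begins with $x_{i-1}$. Let $q$ be the first index after $p$ with $s_q(B_q-x_{q-1})\ge m$, or $k+1$ if there is none, and increase $c_p,\dots,c_{q-1}$ by one.

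By (ii), the new sizes of $B_p$ and (if $q\le k$) of $B_q$ lie in $[m,m+1]$. For $p<i<q$ inequality (\ref{eq:both}) becomes
\begin{align*}
m<s_i(B_i+x_i)-1&\le s_i(B_i+x_i-x_{i-1})\\
&\le s_i(B_i-x_{i-1})+1<m+1.
\end{align*}
Again the new cuts are balanced and have a larger sum, a contradiction.\hfill$\Box$

\end{document}
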